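\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\mathbf{NP}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mc}{mc}

\title{Inapproximability of the $SU(N)$ Heisenberg ferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The ground states of a ferromagnet are known in advance, and its partition function is often much easier to approximate than that of a general spin system. Even the ferromagnetic Potts model, which is \#BIS-hard, can be approximated in subexponential time. We study its quantum counterpart, the $SU(N)$ Heisenberg ferromagnet or interchange model, in which every edge swaps the colours of its endpoints.

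We show that for every $N\ge3$ and every inverse temperature $\beta>0$, it is $\NP$-hard to approximate the partition function within an exponential factor, on unweighted graphs of bounded degree and with no external field. For small $\beta$ the degree is $O(1/\beta)$, which matches the known algorithms up to a constant factor. Hardness of quantum Gibbs sampling, and of sampling the cycle-weighted interchange process, follows. The proof turns a first-order phase transition into a two-state switch. One quantum site placed between two switches couples them antiferromagnetically, but it also tends to align their directions of order. The main obstacle is to amplify the first effect without the second, and we do so using long chains that transmit the phase of a switch while forgetting its direction.
\end{abstract}

\maketitle

\section{Introduction}

Ferromagnets have a special place in approximate counting. Their states of lowest energy are trivial, so one cannot prove hardness by hiding an optimisation problem in the ground states. Jerrum and Sinclair \cite{JS93} gave a fully polynomial randomised approximation scheme (FPRAS) for the ferromagnetic Ising model on all graphs and at all temperatures. With three or more colours, Goldberg and Jerrum \cite{GJ12} showed that the ferromagnetic Potts model is at least as hard as \#BIS, the problem of counting independent sets in bipartite graphs. This persists for bounded degree at low temperature \cite{GSVY16}. However, $\NP$-hardness is not known and now appears unlikely: Liu and Yin \cite{LY26} recently approximated the Potts partition function on $n$-vertex graphs of bounded degree in time $\exp(O(n^{1/3}\log^{4/3}n))$.

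Much less is known about quantum ferromagnets. The transverse-field Ising and XY ferromagnets admit an FPRAS \cite{Bra15,BG17}. For the wider Suzuki--Fisher class of qubit models, which contains the Heisenberg ferromagnet, the ground energy has an efficient quantum algorithm \cite{BGLW26}, and the complexity of the partition function is raised as a question in \cite{WBGL26}. These works all concern two states per site. In view of the classical picture, it is natural to ask what happens with three or more.

In this paper we answer this question for the isotropic model. Let $G=(V,E)$ be a simple graph with a copy of $\mathbb{C}^N$ at each vertex, and let $P_{uv}$ be the operator that swaps the tensor factors $u$ and $v$. The \emph{$SU(N)$ Heisenberg ferromagnet} has Hamiltonian and partition function
\[
H_G=\sum_{uv\in E}(I-P_{uv}),\qquad Z_G(\beta)=\tr e^{-\beta H_G}.
\]
The case $N=2$ is the usual Heisenberg ferromagnet, and keeping only the diagonal of $H_G$ gives the $N$-state Potts model. Every product state $v^{\otimes V}$ is a ground state, and there is no sign problem. Indeed, let each edge ring at rate one during $[0,\beta]$, and let $\pi$ be the product of the corresponding transpositions in time order. Then $Z_G(\beta)=\Ex[N^{\mathrm{cyc}(\pi)}]$, where $\mathrm{cyc}$ counts cycles \cite{Tot93,Bjo16}. The law of the sequence of ringing edges, reweighted by $N^{\mathrm{cyc}(\pi)}$, is the \emph{cycle-weighted interchange process}.

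On graphs of maximum degree $\Delta$, there is a deterministic approximation scheme when $\beta\le 1/(e^4\Delta)$ \cite{MH21}. On the complete graph, Bj\"ornberg \cite{Bjo16} computed the free energy and found a first-order transition for $N\ge3$. Escobar, Lin, Ragone and Stubbs \cite{ELRS26} showed that the Davies dynamics on the complete graph is exponentially slow in a window around this transition, but has polynomial mixing time again at lower temperatures. The known hardness results for swap interactions \cite{PM21,Pid25} concern ground energies and need antiferromagnetic couplings. To our knowledge no inapproximability result, not even \#BIS-hardness, was known for the ferromagnet. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $N\ge3$ be an integer and let $\beta>0$. There are constants $\Delta$ and $c>0$ such that it is $\NP$-hard to approximate $Z_G(\beta)$ within a factor $e^{cn}$ on $n$-vertex graphs of maximum degree at most $\Delta$. Moreover, there are $\beta_0,C>0$, depending only on $N$, such that for $\beta\le\beta_0$ one may take any $\Delta\ge C/\beta$.
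\end{theorem}

\begin{corollary}\label{cor:sampling}
For $N,\beta,\Delta$ as in Theorem~\ref{thm:main}, there is $\eps>0$ such that the following hold on graphs of maximum degree at most $\Delta$.
\begin{itemize}
\item[(a)] Unless $\NP=\mathbf{RP}$, no polynomial-time algorithm samples the cycle-weighted interchange process within total variation distance $\eps$.
\item[(b)] Unless $\NP\subseteq\mathbf{BQP}$, no polynomial-time quantum algorithm, given $G$ and a rational $u\in[0,\beta]$, prepares the Gibbs state $e^{-uH_G}/Z_G(u)$ within trace distance $\eps$.
\end{itemize}
\end{corollary}

We make three comments on these statements.
\begin{itemize}
\item The degree bound has the right order. Together with \cite{MH21}, it places the change in complexity at $\beta=\Theta(1/\Delta)$ for large $\Delta$. This order was known to be optimal for general interactions, through classical antiferromagnets. We show that it is optimal for the ferromagnet itself.
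\item The quantum model appears to be strictly harder than the Potts model. Our reduction from \textsc{Max-Cut} is deterministic and has linear size. By the quasi-linear PCP theorem \cite{Din07} and the linear-size reductions of \cite{PY91,AK00}, approximating $Z_G(\beta)$ in time $\exp(O(n^{1-\delta}))$ would solve $m$-clause 3-SAT in time $\exp(O(m^{1-\delta/2}))$. So an analogue of \cite{LY26} should not be expected.
\item The assumption $N\ge3$ matters in exactly one place, namely to obtain a first-order transition in Section~\ref{sec:phases}. The same dividing line appears for the Potts model in \cite{GJ12}.
\end{itemize}

To prove Theorem~\ref{thm:main}, we first pass to a classical model. A large clique is almost fully polarised, and so behaves like a single classical spin in $\mathbb{CP}^{N-1}$. This is a form of the classical limit of Lieb \cite{Lie73} and Simon \cite{Sim80}; a related replacement of vertices by clusters is used in \cite{Pid25}. We need an error bound that is uniform in the surrounding graph and in $\beta$. We obtain it by measuring a few sites of each clique, in the spirit of de Finetti arguments \cite{CKMR07,BH16}. We leave some vertices outside the cliques, and these remain quantum.

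We then use coexisting phases as the Boolean variables of a \textsc{Max-Cut} instance, as in \cite{Sly10,SS14,GSV15}. Following the idea of Goldberg and Jerrum \cite{GJ12}, the two phases come from a mean-field system tuned to its first-order transition. The resulting \emph{switch} is either off (disordered), or on (ordered) with a uniformly random direction.

For the Potts model such switches attract one another, and the argument stops at \#BIS. Here a quantum vertex attached to two switches penalises them for being in the same phase, provided that their directions are independent. That quantum ferromagnets can violate classical correlation inequalities goes back to Hurst and Sherman \cite{HS69}. The difficulty is that the penalty is only a constant factor, and repeating the attachment aligns the two directions, which destroys the effect. We overcome this with a long path of strongly coupled switches. A change of phase along the path is exponentially unlikely in the coupling strength, whereas the direction is forgotten after polynomially many steps. Such a path therefore copies the phase to many places with independent directions, and the penalties multiply.

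Our method says nothing about $N=2$. It also relies on the Hilbert space, so it does not cover non-integer cycle weights $\theta>2$, for which we expect the same answer. Finally, it would be interesting to find the smallest degree that gives hardness at low temperature.

\section{Hardness for networks with switches}\label{sec:networks}

In this section we define the auxiliary classical model and show that it is hard. Fix $N\ge3$. Let $\hh$ be the space of traceless Hermitian $N\times N$ matrices, with inner product $X\cdot Y=\tr XY$ and norm $\|X\|$. Let
\[
\Sp=\{vv^*-I/N: v\in\mathbb{C}^N,\ |v|=1\}\subset\hh,
\]
and let $dz$ be the unitarily invariant probability measure on $\Sp$. For $z\in\Sp$, write $\tilde z=z+I/N$ for the corresponding rank-one projection. In any orthonormal basis, the diagonal $(t_1,\dots,t_N)$ of $\tilde z$ is uniform on the simplex. In particular, for fixed $x\in\Sp$ the variable $t=x\cdot z+1/N$ has density $(N-1)(1-t)^{N-2}$ on $[0,1]$, and
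\begin{equation}\label{eq:variance}
\int (X\cdot z)^2\,dz=\frac{\|X\|^2}{N(N+1)}\qquad(X\in\hh).
\end{equation}

The function $\Lambda(X)=\ln\int e^{X\cdot z}dz$ is nonnegative, strictly convex and invariant under unitary conjugation. For $s\ge0$ and $x\in\Sp$, define
\[
\kappa(s)=e^{\Lambda(sx)},\qquad p_s(x,z)=e^{s\,x\cdot z}/\kappa(s),\qquad \nabla\Lambda(sx)=m(s)\,x .
\]
Thus $p_s$ is a Markov kernel, $m(s)x$ is the mean of $z$ under $p_s(x,\cdot)$, and $m$ is strictly increasing with $m(0)=0$. Write $\Ex_s$ for expectation under $p_s(x,\cdot)$. Integrating the derivative of $t(1-t)^{N-1}e^{st}$ over $[0,1]$ gives
\begin{equation}\label{eq:m}
(N-1)\,m(s)=N\,\Ex_s[t]-1=s\,\Ex_s[t(1-t)].
\end{equation}
Since $\Ex_s[t(1-t)]\le\Ex_s[1-t]=(1-1/N)(1-m(s))$, it follows that $m(s)\le s/(N+s)$. We will need two estimates for the $L$-step kernel $p_s^{(L)}$.

\begin{lemma}\label{lem:path}
Let $s>0$ and $L\ge2$. The following hold uniformly in $x,z\in\Sp$.
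\begin{itemize}
\item[(a)] $|p_s^{(L)}(x,z)-1|\le e^s\big(s/(N+s)\big)^{L-2}$.
\item[(b)] For fixed $s$ and $L\to\infty$, we have $p_s^{(L)}(x,z)=1+a_L\,(x\cdot z+o(1))$, where $a_L=N(N+1)m(s)^L$.
\end{itemize}
\end{lemma}

\begin{definition}
A \emph{network} $\Net$ at coupling $\gamma>0$ has two kinds of variables.
\begin{itemize}
\item A \emph{spin} ranges over $\Sp$, with measure $dz$.
\item A \emph{switch} of activity $\lambda>0$ ranges over $\{0\}\cup\Sp$, with measure $\delta_0+\lambda\,dz$. Its \emph{phase} is $0$ (off) if its value is $0$, and $1$ (on) otherwise. In the latter case its value is called its \emph{direction}.
\end{itemize}
It also has two kinds of factors.
\begin{itemize}
\item A \emph{link} of strength $J>0$ between distinct variables $\xi,\xi'$ has weight $e^{J\xi\cdot\xi'}$. Parallel links are allowed.
\item A \emph{contact} on a set of spins $z_1,\dots,z_k$ has weight $\tr e^{\gamma(z_1+\dots+z_k)}$.
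\end{itemize}
We write $Z(\Net)$ for the integral of the product of all weights, and $|\Net|$ for the number of variables.
\end{definition}

A family of networks at coupling $\gamma$ is \emph{$D$-bounded} if its strengths and activities come from a fixed finite set, each variable lies in at most $D$ factors, and each contact has at most $D$ spins. It is \emph{hard}, with constant $c>0$, if it is $D$-bounded for some $D$ and it is $\NP$-hard to estimate $\ln Z(\Net)$ within $c|\Net|$ on the family. All gadgets below have constant size. They are built into the reductions, together with rational approximations to their normalising constants.

Our first gadget supplies the antiferromagnetic interaction. Given switches $\xi,\xi'$, the \emph{$k$-junction} between them has $2k$ new spins $z_1,\dots,z_k,z_1',\dots,z_k'$. Each $z_i$ is linked to $\xi$ and each $z_i'$ to $\xi'$ with strength $1$, and there is one contact on all $2k$ spins. Let $C(\xi,\xi')$ be its weight after the new spins are integrated out. Put $\mu_0=\delta_0$ and $\mu_1=dz$, and define
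\[
F_{ab}=\iint C(\xi,\xi')\,\mu_a(d\xi)\,\mu_b(d\xi')\qquad(a,b\in\{0,1\}).
\]

\begin{lemma}\label{lem:junction}
For every $\gamma>0$ and all large $k$, we have $F_{01}=F_{10}>\sqrt{F_{00}F_{11}}$.
\end{lemma}

The definition of $F_{11}$ uses independent directions, and the second gadget provides these. The \emph{$(J,L)$-wire} between switches $\xi,\xi'$ is a path of $L$ links of strength $J$, whose $L-1$ inner variables are switches of activity $1/\kappa(J)$. If $\xi,\xi'$ have phases $a,b$, we write its weight, after the inner switches are integrated out, as $\kappa(J)^{(a+b)/2}K(\xi,\xi')$.

\begin{lemma}\label{lem:wire}
For every $\delta>0$ there are $J$ and $L$ such that $|K(\xi,\xi')-1|\le\delta$ whenever $\xi,\xi'$ have the same phase, and $0<K(\xi,\xi')\le\delta$ otherwise.
\end{lemma}

We postpone the proofs of these three lemmas to Section~\ref{sec:remaining}. Let $\mc(G)$ be the size of a maximum cut of $G$. Our source of hardness is the following.

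\begin{proposition}[\cite{AK00,BK99}]\label{prop:maxcut}
There is $\delta_0>0$ such that it is $\NP$-hard to estimate $\mc(G)$ within $\delta_0n$ on $n$-vertex cubic graphs.
\end{proposition}

\begin{theorem}\label{thm:networks}
For every $\gamma>0$ there is a hard family of networks at coupling $\gamma$.
\end{theorem}

\begin{proof}
Fix $k$ as in Lemma~\ref{lem:junction}, and let $\vartheta=F_{01}/\sqrt{F_{00}F_{11}}>1$. Choose an integer $r$ with $\delta_0r\ln\vartheta\ge2+\ln6$. Put $\delta=(2\vartheta)^{-3r}$, and take $J,L$ from Lemma~\ref{lem:wire}. Since $3r\delta\le3/8$, we have $(1\pm\delta)^{3r}\in[1/2,2]$.

Let $G$ be a cubic graph on $n$ vertices. For each vertex, introduce $3r$ switches of activity $\kappa(J)^{-1}\sqrt{F_{00}/F_{11}}$, called its \emph{terminals}, and join them in a cycle by $(J,L)$-wires. For each edge $uv$, add $r$ copies of the $k$-junction, each between a terminal of $u$ and a terminal of $v$, so that every terminal is used once. The resulting networks $\Net$ form a bounded family with $|\Net|=\Theta(n)$.

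Fix the phases of all terminals. Each terminal meets two wires, so the powers of $\kappa(J)$ cancel. Bound each factor $K$ above or below using Lemma~\ref{lem:wire}. After this, the direction of a terminal appears only in its own junction. Integrating the directions, a junction with phases $a,b$ contributes
\[
F_{ab}\,(F_{00}/F_{11})^{(a+b)/2}=\begin{cases}F_{00}&\text{if }a=b,\\ \vartheta F_{00}&\text{if }a\ne b.\end{cases}
\]
Let $Z'=Z(\Net)/F_{00}^{3rn/2}$. Assigning phases according to a maximum cut gives $Z'\ge2^{-n}\vartheta^{r\mc(G)}$.

For the upper bound, call a vertex \emph{mixed} if its terminals do not all have the same phase. Suppose that there are $j$ mixed vertices. Then at least $j$ wires have $K\le\delta$, and at most $r\mc(G)+3rj$ junctions see two different phases. Summing over the two unmixed and the at most $2^{3r}$ mixed assignments at each vertex,
\[
Z'\le 2^n\vartheta^{r\mc(G)}\big(2+2^{3r}\delta\vartheta^{3r}\big)^n=6^n\vartheta^{r\mc(G)}.
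\]
Hence $|\ln Z'-r\mc(G)\ln\vartheta|\le n\ln 6$. By the choice of $r$, an estimate of $\ln Z(\Net)$ within $n$ determines $\mc(G)$ within $\delta_0n$, and Proposition~\ref{prop:maxcut} applies.
\end{proof}

\section{Inapproximability on graphs}\label{sec:graphs}

We now turn networks into graphs. Each step replaces the elements of a network by gadgets from a fixed finite list. Suppose that such a step changes $\ln Z$ by a sum of known constants, one per element, up to an error of $c|\Net|/3$, where $c$ is the hardness constant. Then it preserves hardness, with a smaller constant, because the size grows by at most a constant factor.

The first step simulates a switch by spins. Consider $M$ spins $y_1,\dots,y_M$, every two of which are linked with strength $J/M$. Let $\nu_{M,J}$ be the normalised law of this network, and let $\bar y=\frac1M\sum_iy_i$. The next lemma is proved in Section~\ref{sec:phases}.

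\begin{lemma}\label{lem:switch}
There is $\alpha>0$ with the following property. For each $p\in(0,1)$ there are strengths $J_M>0$ such that, as $M\to\infty$, the law of $\alpha\bar y$ under $\nu_{M,J_M}$ converges weakly to $(1-p)\delta_0+p\,dz$.
\end{lemma}

Call a network at coupling $\gamma$ \emph{plain} if it has no switches and all its links have strength $\gamma$.

\begin{lemma}\label{lem:plain}
For every $\gamma>0$ there is a hard family of plain networks at coupling $\gamma$.
\end{lemma}

\begin{proof}
Start from the family in Theorem~\ref{thm:networks}, with constant $c$. We remove the switches one at a time. A switch $\xi$ lies in no contact. So, given the other variables, its links have total weight $e^{\xi\cdot Y}$, where $Y$ is the sum of its neighbours weighted by the link strengths. If $\xi$ has activity $\lambda$, put $p=\lambda/(1+\lambda)$ and replace $\xi$ by the $M$-spin network of Lemma~\ref{lem:switch}. Replace each link of strength $J$ from $\xi$ to a variable $\zeta$ by links of strength $\alpha J/M$ from all the $y_i$ to $\zeta$. Up to normalising constants, this replaces the factor
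\[
(1-p)+p\int e^{z\cdot Y}dz\qquad\text{by}\qquad \Ex_{\nu_{M,J_M}}\big[e^{\alpha\bar y\cdot Y}\big].
\]
Earlier replacements multiply the total link strength at $\xi$ by at most $\max(1,\alpha)$. Hence $Y$ lies in a fixed ball, independent of $M$. Since $\alpha\bar y$ is bounded, Lemma~\ref{lem:switch} shows that the ratio of the two factors tends to $1$ uniformly on this ball. For a large constant $M$, the error in $\ln Z$ is therefore at most $c/3$ per switch. We obtain a hard family without switches.

Next replace each link of strength $J$ by $\ell=\lceil J/a_L\rceil$ parallel paths, each made of $L$ links of strength $\gamma$. Here $a_L$ is from Lemma~\ref{lem:path}(b) with $s=\gamma$. If the ends are $x$ and $z$, integrating out the inner spins gives
\[
\kappa(\gamma)^{L\ell}\,p_\gamma^{(L)}(x,z)^\ell=\kappa(\gamma)^{L\ell}\,e^{J\,x\cdot z+o(1)}
\]
uniformly as $L\to\infty$. There are finitely many strengths and $O(|\Net|)$ links, so a large constant $L$ suffices.
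\end{proof}

It remains to simulate spins by quantum sites. Let $\Net$ be a plain $D$-bounded network at coupling $\gamma=b\beta$, where $b$ is a positive integer, and let $M\ge2Db$. Define a simple graph $G=G(\Net,b,M)$ as follows.
\begin{itemize}
\item Each spin $v$ becomes a clique $K_v$ on $M$ vertices.
\item Each link $vv'$ becomes $b$ edges between $K_v$ and $K_{v'}$.
\item Each contact becomes one new vertex, joined by $b$ edges to $K_v$ for every spin $v$ of the contact.
\end{itemize}
Let $E'$ be the set of edges that lie in no clique. We choose their endpoints in the cliques to be all distinct, and call these endpoints \emph{ports}. Each clique has at most $Db$ ports. So $G$ has maximum degree at most $M$, and at most $(M+D)|\Net|$ vertices.

\begin{lemma}\label{lem:clique}
For all $D,\Gamma,\eps>0$ there is $M_0\ge\max(1,2D\Gamma)$ such that the following holds. If $\gamma=b\beta\le\Gamma$ and $M\ge M_0\max(1,1/\beta)$, then for every plain $D$-bounded network $\Net$ at coupling $\gamma$, the graph $G=G(\Net,b,M)$ satisfies
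\[
\Big|\ln Z_G(\beta)-\ln Z(\Net)-|\Net|\ln Z_{K_M}(\beta)+\big(1-\tfrac1N\big)\beta|E'|\Big|\le\eps|\Net| .
\]
\end{lemma}

The proof is in Section~\ref{sec:clique}. Note that $M_0$ does not depend on $\beta$; this is what gives the degree bound in Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the family of Lemma~\ref{lem:plain} with $\gamma=\beta$, and let $c,D$ be its constants. Apply Lemma~\ref{lem:clique} with $b=1$, $\Gamma=\beta$ and $\eps=c/3$. This proves the first statement with $\Delta=M$.

For the second, take instead the family with $\gamma=1$. Its constants $c,D$ depend only on $N$. Let $\beta\le\beta_0:=\min(1,c/(6D))$ and $b=\lceil1/\beta\rceil$, so that $1\le b\beta\le1+\beta$. Raising the coupling of all links and contacts from $1$ to $b\beta$ changes $\ln Z(\Net)$ by at most $\beta D|\Net|\le c|\Net|/6$, since every $z\in\Sp$ has norm at most $1$. Now apply Lemma~\ref{lem:clique} with $\Gamma=2$, $\eps=c/6$ and $M=\lceil M_0/\beta\rceil$. The maximum degree is at most $2M_0/\beta$, so we can take $C=2M_0$.
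\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sampling}]
In both cases we show that the sampler estimates $\ln Z_G(\beta)$ within $O(\eps n)$, where the implied constant depends only on $\beta$ and $\Delta$. For small $\eps$, Theorem~\ref{thm:main} then gives $\NP\subseteq\mathbf{BPP}$ (hence $\NP=\mathbf{RP}$) in case (a), and $\NP\subseteq\mathbf{BQP}$ in case (b).

For (a), the probability that an edge $f$ never rings in the weighted process is $e^{-\beta}Z_{G-f}(\beta)/Z_G(\beta)$. This is at least $e^{-\beta}$, because $H_{G-f}\preceq H_G$. Repeated sampling thus estimates $\ln(Z_{G-f}/Z_G)$ within $O(\eps)$. Delete the edges one at a time, ending at the empty graph, whose partition function is $N^n$.

For (b), we have $\ln Z_G(\beta)=n\ln N-\int_0^\beta\mathcal E(u)\,du$, where $\mathcal E(u)\in[0,\Delta n]$ is the mean energy at inverse temperature $u$. Measuring $P_{vw}$ on a random edge $vw$ of repeatedly prepared states estimates $\mathcal E(u)$ within $O(\eps n)$. As $\mathcal E$ is monotone, a Riemann sum of mesh at most $\eps$ completes the estimate.
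\end{proof}

\section{Analysis of the dominant phases}\label{sec:phases}

This section proves Lemma~\ref{lem:switch}. The measure $\nu_{M,J}$ has density proportional to $\exp(JM\|\bar y\|^2/2)$. Let $g$ be an independent standard Gaussian vector in $\hh$, and put
\begin{equation}\label{eq:HS}
X=J\bar y+\sqrt{J/M}\,g .
\end{equation}
Completing the square and integrating out the spins shows that $X$ has density proportional to $e^{M\Psi_J(X)}$, where
\[
\Psi_J(X)=\Lambda(X)-\frac{\|X\|^2}{2J}.
\]
We call the maximisers of $\Psi_J$ the \emph{dominant phases}.

Consider the ratio $\varrho(X)=\Lambda(X)/\|X\|^2$. By \eqref{eq:variance}, it extends continuously to $0$, with $\varrho(0)=1/(2N(N+1))$. It tends to $0$ at infinity, because $\Lambda(X)\le\|X\|$. For $x\in\Sp$, the third derivative of $s\mapsto\Lambda(sx)$ at $0$ is
\[
\int(x\cdot z)^3\,dz=\frac{2(N-1)(N-2)}{N^3(N+1)(N+2)},
\]
which is positive since $N\ge3$. Therefore $\varrho$ attains its maximum, and this maximum exceeds $\varrho(0)$. Define $J_c$ by $1/(2J_c)=\max\varrho$. Then $\max\Psi_{J_c}=0$, and this value is attained both at $0$ and at some nonzero matrix.

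We need to know that the nonzero dominant phases form a single orbit. For real projective spins, results of this kind are proved in \cite{BC03,FS05}. We give a direct argument for the complex case.

\begin{lemma}\label{lem:phases}
There is $s_*>0$ such that the set of maximisers of $\Psi_{J_c}$ is $\{0\}\cup s_*\Sp$.
\end{lemma}

\begin{proof}
Write $J=J_c$, and let $X\neq0$ be a maximiser. We may assume that $X$ is diagonal, with entries $X_1,\dots,X_N$. Let $\langle\cdot\rangle$ denote expectation on the simplex with density proportional to $e^{\sum_aX_at_a}$. Stationarity gives $\langle t_a\rangle-1/N=X_a/J$. Integrating the derivative of $t_at_be^{\sum_c X_ct_c}$ in the direction $e_a-e_b$ gives $\langle t_a-t_b\rangle=(X_a-X_b)\langle t_at_b\rangle$. Hence
\begin{equation}\label{eq:pair}
\langle t_at_b\rangle=1/J\qquad\text{whenever }X_a\ne X_b .
\end{equation}
On the other hand, symmetrising in $t_a$ and $t_b$ shows that
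\begin{equation}\label{eq:mono}
\langle t_at_c\rangle>\langle t_bt_c\rangle\qquad\text{whenever }X_a>X_b\text{ and }c\notin\{a,b\}.
\end{equation}
If $X$ had three distinct entries, then \eqref{eq:pair} and \eqref{eq:mono} would contradict each other. So it has exactly two.

Suppose that the larger entry is repeated, say $X_a=X_c>X_b$ with $a\ne c$. Then $\langle t_at_c\rangle>1/J$ by \eqref{eq:pair} and \eqref{eq:mono}. Given all coordinates other than $t_a$ and $t_c$, the variable $t_a$ is uniform on $[0,t_a+t_c]$. Consequently $\langle t_a-t_c\rangle=0$ and $\langle(t_a-t_c)^2\rangle=2\langle t_at_c\rangle$. The second derivative of $\Psi_J$ along the diagonal matrix with entries $e_a-e_c$ is then $2\langle t_at_c\rangle-2/J>0$, contradicting maximality. Thus $X=sx$ for some $s>0$ and $x\in\Sp$.

It remains to show that $s$ is unique. The positive critical points of $s\mapsto\Psi_J(sx)$ are the solutions of $m(s)=s/J$. By \eqref{eq:m}, they are zeros of
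\[
f(s)=\int_0^1 q(t)\,e^{st}(1-t)^{N-2}\,dt,\qquad\text{where } q(t)=t(1-t)-\frac{N-1}{J}.
\]
Since $f$ has a zero, $q$ has real roots $u_1,u_2$. Then
\[
(\partial_s-u_1)(\partial_s-u_2)f=-\int_0^1q(t)^2e^{st}(1-t)^{N-2}\,dt<0 .
\]
Applying Rolle's theorem to $e^{-u_2s}f$ and then to $e^{-u_1s}(f'-u_2f)$, we see that $f$ has at most two zeros. Two positive maximisers would have a third critical point between them, so there is only one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
We use Laplace's method in the following form. If $J_M\to J>0$, then under the density proportional to $e^{M\Psi_{J_M}}$, every open neighbourhood of the set of maximisers of $\Psi_J$ has probability tending to $1$. This holds because $\Psi_{J_M}\to\Psi_J$ locally uniformly, and $\Lambda(X)\le\|X\|$ controls the tails.

Let $B\subset\hh$ be the closed ball about $0$ of radius $s_*\|x\|/2$, where $x\in\Sp$. Let $\pi_M(J)$ be the probability that $X\notin B$. By Lemma~\ref{lem:phases} and the inequality $\varrho(0)<\max\varrho$, we have $\max_B\varrho<1/(2J_c)$. For fixed $J<J_c$, the only dominant phase is $0$, so $\pi_M(J)\to0$. For fixed $J$ slightly above $J_c$, the function $\Psi_J$ is nonpositive on $B$ and has a positive maximum, so $\pi_M(J)\to1$. Each $\pi_M$ is continuous. Hence for all large $M$ we can choose $J_M$ with $\pi_M(J_M)=p$, in such a way that $J_M\to J_c$.

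With this choice the laws of $X$ are tight. Every limit point is invariant under conjugation, is supported on $\{0\}\cup s_*\Sp$, and gives mass $p$ to $s_*\Sp$. So $X/s_*$ converges in law to $(1-p)\delta_0+p\,dz$. By \eqref{eq:HS}, the same holds for $\alpha\bar y$ with $\alpha=J_c/s_*$.
\end{proof}

\section{Remaining proofs}\label{sec:remaining}

\subsection{Proof of Lemma~\ref{lem:path}}

We use the standard harmonic analysis of $\mathbb{CP}^{N-1}$ \cite[Chapter V]{Hel84}. There is an orthogonal decomposition $L^2(\Sp)=\bigoplus_{\ell\ge0}\mathcal H_\ell$ in which $\mathcal H_0$ consists of the constants and $\mathcal H_1$ of the linear functions. A kernel of the form $f(t)$, with $t=x\cdot z+1/N$, acts on $\mathcal H_\ell$ by the scalar $(N-1)\int_0^1f\varphi_\ell\,(1-t)^{N-2}dt$. Here $\varphi_\ell$ is the orthogonal polynomial of degree $\ell$ for this weight, normalised by $\varphi_\ell(1)=1$. By Rodrigues' formula and integration by parts, the scalar equals
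\[
\frac{(N-1)!}{(\ell+N-2)!}\int_0^1f^{(\ell)}(t)\,t^\ell(1-t)^{\ell+N-2}\,dt .
\]
For $f=t^j$, this vanishes when $\ell>j$. For $\ell\le j$ it equals $\frac{(N-1)!\,(j!)^2}{(j-\ell)!\,(j+\ell+N-1)!}$, which is strictly decreasing in $\ell$. The kernel $p_s$ is a power series in $t$ with positive coefficients. So its eigenvalues satisfy $1=\theta_0>\theta_1>\theta_2>\dots>0$, and $\theta_1=m(s)$ by the definition of $m$.

Let $T$ be the operator with kernel $p_s$. Then $p_s^{(L)}(x,z)$ is the inner product of $p_s(x,\cdot)$ with $T^{L-2}p_s(z,\cdot)$. Moreover $\|p_s(x,\cdot)\|_2^2\le\sup p_s\le e^s$. Hence the spaces $\mathcal H_\ell$ with $\ell\ge j$ contribute at most $e^s\theta_j^{L-2}$ to $p_s^{(L)}(x,z)$ in absolute value. Taking $j=1$ gives (a), because $m(s)\le s/(N+s)$. By \eqref{eq:variance}, the projection onto $\mathcal H_1$ has kernel $N(N+1)\,x\cdot z$, so taking $j=2$ gives (b). \qed

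\subsection{Proof of Lemma~\ref{lem:junction}}

The equality $F_{01}=F_{10}$ holds by symmetry. Let $Y=\gamma\sum_i(z_i+z_i')$, and write the weight of the contact as
\[
\tr e^Y=R(Y)\int e^{x\cdot Y}dx,\qquad\text{where } R(Y)=e^{-\Lambda(Y)}\tr e^Y .
\]
Put $c_a=\int e^{k\Lambda(\xi+\gamma x)}\mu_a(d\xi)$, which does not depend on $x\in\Sp$. Then
\begin{equation}\label{eq:F}
F_{ab}=c_a\,c_b\,\Ex_{ab}[R(Y)],
\end{equation}
where $\Ex_{ab}$ refers to the following experiment. Fix any $x\in\Sp$. Draw $\xi$ with law proportional to $e^{k\Lambda(\xi+\gamma x)}\mu_a(d\xi)$, and then draw the $z_i$ independently with density proportional to $e^{(\xi+\gamma x)\cdot z}$. Independently, draw $\xi'$ and the $z_i'$ in the same way, using $\mu_b$. We may fix $x$ because $R$ is invariant under conjugation.

Given $\xi$, each $z_i$ has mean $\nabla\Lambda(\xi+\gamma x)$. If $a=0$, this is $m_0x$, where $m_0:=m(\gamma)$. If $a=1$, then convexity gives
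\[
\Lambda(\xi+\gamma x)\le\tfrac1{1+\gamma}\Lambda\big((1+\gamma)\xi\big)+\tfrac\gamma{1+\gamma}\Lambda\big((1+\gamma)x\big)=\Lambda\big((1+\gamma)x\big),
\]
with equality only at $\xi=x$. So $\xi\to x$ in probability as $k\to\infty$, and the conditional mean of $z_i$ tends to $m_1x$, where $m_1:=m(1+\gamma)$. Note that $0<m_0<m_1$. By Chebyshev's inequality,
\[
Y/k\to\gamma(m_a+m_b)\,x\qquad\text{in probability}.
\]

Let $g_2,\dots,g_N$ be the differences between the largest eigenvalue of $Y$ and its other eigenvalues. Then $0\le g_j\le2\gamma k$, and $g_j/k\to\gamma(m_a+m_b)$ in probability. Express $e^{\Lambda(Y)}$ as an integral over the simplex and substitute $t_j=u_j/k$. This gives
\[
\frac{R(Y)}{k^{N-1}}=\frac{1+\sum_{j\ge2}e^{-g_j}}{(N-1)!\int_{u_j\ge0,\ \sum u_j\le k}e^{-\sum_{j\ge2}(g_j/k)u_j}\,du}.
\]
The right-hand side is bounded uniformly in $k$, as one sees by restricting the integral to $\sum u_j\le1$. It converges in probability to $(\gamma(m_a+m_b))^{N-1}/(N-1)!$. By bounded convergence and \eqref{eq:F},
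\[
\lim_{k\to\infty}\frac{F_{00}F_{11}}{F_{01}^2}=\left(\frac{4m_0m_1}{(m_0+m_1)^2}\right)^{N-1}<1. \qed
\]

\begin{remark}
If the contact were a classical spin linked to the $z_i$ and $z_i'$, then $R$ would be replaced by $1$, and \eqref{eq:F} would give $F_{00}F_{11}=F_{01}^2$ exactly. The antiferromagnetic interaction comes entirely from the difference between a trace and an integral over pure states.
\end{remark}

\subsection{Proof of Lemma~\ref{lem:wire}}

Write $\kappa=\kappa(J)$, and fix the phases of all $L+1$ switches on the wire. Charge each link a factor $\kappa^{-1/2}$ for each of its ends that is on. This accounts for the activities of the inner switches and for the normalisation in the definition of $K$.

A link with an end that is off has weight $1$ before this charge. Unless all switches are on, each maximal run of on-switches contains at most one end of the wire. Its directions can then be integrated out one at a time, which gives a factor $\kappa$ for each link inside the run. So a pattern with $j$ changes of phase contributes exactly $\kappa^{-j/2}$ to $K$. The only exception is the all-on pattern, which contributes $p_J^{(L)}(\xi,\xi')$.

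Given the phase of $\xi$, there are $\binom Lj$ patterns with $j$ changes. The patterns with $j\ge1$ therefore contribute at most $(1+\kappa^{-1/2})^L-1$ in total. Restricting the integral defining $\kappa$ to $t\ge2/3$ gives $\kappa\ge3^{1-N}e^{J/6}$. Now take $L=\lceil J^3\rceil$ and let $J\to\infty$. Then $(1+\kappa^{-1/2})^L-1\to0$, and $p_J^{(L)}\to1$ uniformly by Lemma~\ref{lem:path}(a). A pattern with $j=0$ exists precisely when $\xi$ and $\xi'$ have the same phase, and the lemma follows. \qed

\subsection{Proof of Lemma~\ref{lem:clique}}\label{sec:clique}

Let $n=|\Net|$, and let $W$ be the set of vertices of $G$ that come from contacts. Write $H_K=H_{K_M}$, $Z_K=Z_{K_M}$ and $\sigma=e^{-\beta H_K}/Z_K(\beta)$. Put
\[
H_0=\sum_vH_{K_v},\qquad U=\beta\sum_{ij\in E'}P_{ij},\qquad \tau=\sigma^{\otimes n}\otimes I_W .
\]
There are at most $Dbn$ ports, so the operator norm of $U$ is at most $\beta|E'|\le\Gamma Dn$.

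For $\zb\in\Sp^n$ and $f\in E'$, define an operator $A_f(\zb)$ on the sites of $W$ as follows. If $f$ joins $K_v$ to $K_{v'}$, it is the scalar $\tr\tilde z_v\tilde z_{v'}$. If $f$ joins $K_v$ to $w\in W$, it is $\tilde z_v$ acting on the site $w$. Let $U(\zb)=\beta\sum_{f\in E'}A_f(\zb)$, and set
\[
\Phi_{\rm q}=\ln\tr e^{-\beta H_0+U}-n\ln Z_K(\beta),\qquad \Phi_{\rm c}=\ln\int\tr e^{U(\zb)}d\zb .
\]
Then $\Phi_{\rm q}=\ln Z_G(\beta)+\beta|E'|-n\ln Z_K(\beta)$ and $\Phi_{\rm c}=\ln Z(\Net)+\beta|E'|/N$. So we must show that $|\Phi_{\rm q}-\Phi_{\rm c}|\le\eps n$.

Let $S(\omega\|\tau)=\tr\omega(\ln\omega-\ln\tau)$ denote relative entropy. The Gibbs variational principle gives
\begin{align}
\Phi_{\rm q}&=\max_\omega\big[\tr\omega U-S(\omega\|\tau)\big],\label{eq:varq}\\
\Phi_{\rm c}&=\max_\eta\int\tr\big[\eta(\zb)U(\zb)-\eta(\zb)\ln\eta(\zb)\big]\,d\zb .\label{eq:varc}
\end{align}
Here $\omega$ ranges over states on $G$, and $\eta$ ranges over functions from $\Sp^n$ to positive semidefinite operators on $W$ with $\int\tr\eta=1$. The maximum in \eqref{eq:varq} is attained at the Gibbs state $\omega_*$ of $G$. The integral $\int\tr\eta\ln\eta$ is the relative entropy of $\eta$ with respect to the constant function $I_W$. We will use that relative entropy does not increase under channels, including measurements and state preparations \cite{Uhl77}.

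\medskip
\noindent\emph{Step 1: the cliques have little energy.}
By Schur--Weyl duality \cite{FH91}, we have $(\mathbb{C}^N)^{\otimes M}=\bigoplus_\lambda V_\lambda\otimes S_\lambda$. Here $\lambda$ ranges over partitions of $M$ with at most $N$ parts, and $V_\lambda$ and $S_\lambda$ are the irreducible representations of the unitary and symmetric groups. On the block $\lambda$, the operator $\sum_{i<j}P_{ij}$ is the scalar $\sum_{(i,j)\in\lambda}(j-i)$, which is at most $\sum_i\binom{\lambda_i}2\le M(\lambda_1-1)/2$. With $k_\lambda=M-\lambda_1$, it follows that
\begin{equation}\label{eq:gap}
H_K\succeq Mk_\lambda/2\quad\text{on the block }\lambda .
\end{equation}
We have $\dim V_\lambda\le(M+1)^{N^2}$. Also $\sum_{\lambda:k_\lambda=k}\dim S_\lambda\le\binom MkN^k$, because a standard tableau is determined by the row of each entry. Hence
\[
1\le Z_K(\beta)\le Z_K(\beta/2)\le(M+1)^{N^2}\big(1+Ne^{-\beta M/4}\big)^M .
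\]
Define $\delta=2(\ln Z_K(\beta/2)+2\Gamma D)/M$. Since both $M$ and $\beta M$ are at least $M_0$, we can make $\delta$ as small as we like by increasing $M_0$, independently of $\beta$.

The function $h(u)=\ln\tr e^{-uH_0+U}$ is convex, and $h'(\beta)=-\tr\omega_*H_0$. Therefore
\[
\tfrac\beta2\tr\omega_*H_0\le h(\beta/2)-h(\beta)\le n\ln Z_K(\beta/2)+2\Gamma Dn .
\]
The same argument applies to a single clique with $U=0$. We conclude that
\begin{equation}\label{eq:energy}
\beta\tr\omega_*H_0\le\delta Mn,\qquad \beta\tr\sigma H_K\le\delta M .
\end{equation}

\medskip
\noindent\emph{Step 2: the lower bound on $\Phi_{\rm q}$.}
The state $\sigma$ is a scalar on each block. Let $q_\lambda$ be the probability that it gives to the block $\lambda$, and let $v_\lambda\in V_\lambda$ be a unit highest weight vector. Put
\[
\sigma'=\sum_\lambda q_\lambda\,v_\lambda v_\lambda^*\otimes\frac{I}{\dim S_\lambda}.
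\]
This state is permutation invariant, and its one-site marginal is the diagonal matrix with entries $\sum_\lambda q_\lambda\lambda_a/M$. For $z\in\Sp$, let $\sigma_z$ be the average of $g^{\otimes M}\sigma'(g^*)^{\otimes M}$ over the unitaries $g$ that take $e_1$ into the range of $\tilde z$. Schur's lemma gives $\int\sigma_z\,dz=\sigma$. By \eqref{eq:gap} and \eqref{eq:energy}, the one-site marginal $\rho_z$ of $\sigma_z$ satisfies
\[
\|\rho_z-\tilde z\|_1=\frac2M\sum_\lambda q_\lambda k_\lambda\le\frac{4\delta}{\beta M}\le4\delta .
\]

Let $\eta$ attain the maximum in \eqref{eq:varc}, and set $\omega=\int\big(\bigotimes_v\sigma_{z_v}\big)\otimes\eta(\zb)\,d\zb$. The preparation channel that sends $\eta$ to $\omega$ sends the constant function $I_W$ to $\tau$. So $S(\omega\|\tau)\le\int\tr\eta\ln\eta$. Since $\tr[P(\rho\otimes\rho')]=\tr\rho\rho'$, for each $f\in E'$ the quantity $\tr\omega P_f$ is within $8\delta$ of $\int\tr\eta A_f$. Thus \eqref{eq:varq} gives
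\begin{equation}\label{eq:lower}
\Phi_{\rm q}\ge\Phi_{\rm c}-8\delta\Gamma Dn .
\end{equation}

\medskip
\noindent\emph{Step 3: the upper bound on $\Phi_{\rm q}$.}
Fix an integer $r\le M/2$, to be chosen below. For $i,j$ in the same clique, let $d_{ij}=\tr\omega_*(I-P_{ij})\ge0$. At least half of the vertices of each clique are not ports. By averaging, each $K_v$ contains a set $R_v$ of $r$ non-ports such that
\begin{equation}\label{eq:reference}
\sum_{\text{ports }i\in K_v}\ \sum_{j\in R_v}d_{ij}\le\frac{2r}M\tr\omega_*H_{K_v}.
\end{equation}

For a set $R$ of sites, let $\Pi_R$ be the projection onto its symmetric subspace. When $|R|=r$, this subspace has dimension $n_r=\binom{r+N-1}{N-1}$, and $n_r\int\tilde z^{\otimes r}dz=\Pi_R$. Measure each $R_v$ using the operator-valued density
\[
F(z)=n_r\,\tilde z^{\otimes r}+I-\Pi_{R_v}.
\]
Let $\omega(\zb)$ be the resulting unnormalised state of the unmeasured sites, and let $\eta(\zb)$ be its marginal on $W$. By the unitary invariance of $\sigma$, we have $\tr\sigma F(z)=1$ for every $z$. So the channel that sends $\omega_*$ to $\eta$ sends $\tau$ to the constant function $I_W$, and
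\begin{equation}\label{eq:dpi}
S(\omega_*\|\tau)\ge\int\tr\eta\ln\eta .
\end{equation}

Write $\langle X\rangle=\int\tr[\omega(\zb)X(\zb)]\,d\zb$. For a port $i\in K_v$, let $Q_i$ be the projection $\tilde z_v$ acting on $i$, and put $u_i=\langle I-Q_i\rangle$. For $w\in W$, put $Q_w=I$ and $u_w=0$. We claim that the $u_i$ are small on average. We have
\[
\int F(z)\otimes\tilde z\,dz\succeq\frac{n_r}{n_{r+1}}\Pi_{R_v\cup\{i\}},\qquad \frac{n_r}{n_{r+1}}=\frac{r+1}{r+N}\ge1-\frac Nr .
\]
The positive semidefinite operators $I-\Pi_{R_v\cup\{i\}}$ and $\sum_{j\in R_v}(I-P_{ij})$ have the same kernel. So the first is at most $C_r$ times the second, where $C_r$ depends only on $r$ and $N$. Hence $u_i\le N/r+C_r\sum_{j\in R_v}d_{ij}$. Summing over the ports and using \eqref{eq:reference} and \eqref{eq:energy},
\begin{equation}\label{eq:ports}
\beta\sum_iu_i\le\big(\Gamma DN/r+2rC_r\delta\big)\,n .
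\end{equation}

Now let $f=ij\in E'$, and put $Q=Q_iQ_j$ and $X=P_{ij}-A_f(\zb)$. The definition of $A_f$ gives $QXQ=0$, so $X=(I-Q)X+QX(I-Q)$. The operator norm of $X$ is at most $2$. By the Cauchy--Schwarz inequality,
\[
|\langle X\rangle|\le4\langle I-Q\rangle^{1/2}\le4(u_i+u_j)^{1/2}.
\]
No edge of $E'$ meets a measured site, so $\langle P_{ij}\rangle=\tr\omega_*P_{ij}$. Each port lies in exactly one edge of $E'$. Summing over $E'$ and applying Cauchy--Schwarz again,
\[
\tr\omega_*U\le\int\tr\eta(\zb)U(\zb)\,d\zb+4\Big(\beta|E'|\cdot\beta\sum_iu_i\Big)^{1/2}.
\]
Combining this with \eqref{eq:varq}, \eqref{eq:varc}, \eqref{eq:dpi} and \eqref{eq:ports}, we obtain
\begin{equation}\label{eq:upper}
\Phi_{\rm q}\le\Phi_{\rm c}+4n\sqrt{\Gamma D\big(\Gamma DN/r+2rC_r\delta\big)} .
\end{equation}
Choose first $r$, and then $M_0\ge2r$, sufficiently large in terms of $N,D,\Gamma$ and $\eps$. The errors in \eqref{eq:lower} and \eqref{eq:upper} are then both at most $\eps n$. \qed

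\end{document}
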